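\documentclass[prd,twocolumn,amssymb,amsmath,aps]{revtex4}
\def\Msun{\ensuremath{M_{\odot}}}
\def\Mc{\ensuremath{\mathcal{M}}}
\def\rateunit{\ensuremath{\mathrm{Gpc}^{-3}\,\mathrm{yr}^{-1}}}
\begin{document}

\title{Upper Limits on Compact Binary Coalescence Rates within a Constant Factor of the Best Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We report a method for limiting the rate of compact binary coalescence from a ranked list of candidates with unknown background. We construct a 90\%-confidence limit which, for every possible list, is at most $2.15$ times the lowest limit that any valid method respecting the ranking could report. No method achieves a factor of $1.4$, and the best factor tends to one as the confidence level increases. The loudest event, fixed threshold and maximum gap methods achieve no finite factor. We also find the exact cost of choosing the threshold after seeing the data. With sensitivities estimated from published results through the fourth observing run, the limits for canonical binary neutron stars, black hole--neutron star systems and binary black holes are approximately $82$, $22$ and $5~\rateunit$ respectively. The last two are within about $2\%$ of the lowest attainable for their ranking.
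\end{abstract}

\maketitle

In 2009 the LIGO Scientific Collaboration used 186 days of its fifth science run to limit the coalescence rates of three canonical populations: binary neutron stars (BNS), black hole--neutron star binaries (BHNS) and binary black holes (BBH)~\cite{S5}. The limits were obtained by combining the loudest events~\cite{Brady,Biswas} of seven months of data. The loudest event statistic is still used for null searches~\cite{SSM}, but one glitch, or one signal from another population, can make it arbitrarily weak. The usual alternative is to count the candidates above a fixed threshold~\cite{Garwood,Sutton}, which fails if the threshold admits too much background. Yellin's maximum gap and optimum interval methods choose the region after seeing the data and correct for that choice~\cite{Yellin}. To our knowledge, no guarantee has been given of how far any of these limits may lie above what another method would report from the same candidates.

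In this paper we give limits with such a guarantee and bound the best guarantee possible. We build on Buehler's construction of smallest confidence limits~\cite{Buehler}, on Yellin's idea of calibrating the best cut, and on classical boundary-crossing formulas~\cite{Wald,Daniels}. Linear boundaries have been used before to make inferences valid at all thresholds~\cite{Howard,Katsevich}. The new element is the comparison, list by list, with all valid methods. We describe the procedure, prove its optimality properties, and apply it to the populations of Ref.~\cite{S5}. The optimality results are theorems. The rates are estimates that rest on published sensitivities, and no new search or simulation was performed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{The upper limit procedure:}

A ranking of candidates defines a nested family of cuts. We label each cut by its sensitive time-volume, which runs continuously from zero to a largest value $V$. Let $x_k$ label the cut that just admits the $k$th candidate, so that $x_1\le x_2\le\cdots$. If there are $n$ candidates we set $x_k=V$ for $k>n$. Signals with rate $R$ form a Poisson process in this label, and background can only add candidates. Therefore
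\begin{equation}
R\,x_k\le S_k\quad\text{for all }k,
\label{eq:model}
\end{equation}
where $S_k$ is the sum of the first $k$ of a sequence of independent unit exponential variables. With no background, $x_k=\min(S_k/R,V)$.

We call a limit \emph{valid} if it falls below $R$ with probability at most $\alpha$, for every $R$ and every distribution of lists obeying Eq.~(\ref{eq:model}). This class contains every limit that has coverage without background and respects the ranking, meaning that it does not decrease when candidates are added or promoted. Unless stated otherwise $\alpha=0.1$. We define $q_k$ by $P(S_k>q_k)=\alpha$, so that
\[
q_1,\dots,q_5=2.3026,\ 3.8897,\ 5.3223,\ 6.6808,\ 7.9936 .
\]

Our benchmark is the \emph{envelope}
\begin{equation}
L(x)=\sup\{R:\ Q(Rx)>\alpha\},
\end{equation}
where $Q(y)=P(S_k\ge y_k\text{ for all }k)$. It is the lowest value that any valid limit takes on the list $x$. To see this, take $R<L(x)$ and consider a search that returns $x$ whenever $S_k\ge Rx_k$ for all $k$, and only the signals otherwise. This search obeys Eq.~(\ref{eq:model}) and returns $x$ with probability greater than $\alpha$, so a valid limit on $x$ is at least $R$. Conversely, fix $x$ and report $L(x)$ on lists with $x'_k\ge x_k$ for all $k$, and infinity on all others. This rule is valid, since it fails only if $R>L(x)$ and $S_k\ge Rx_k$ for all $k$. The envelope is thus what an analyst could claim by selecting a valid method after seeing the data. It is not itself valid.

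If only the threshold is selected in this way, the lowest counting limit is
\begin{equation}
H(x)=\min_k\, q_k/x_k .
\end{equation}
Since $Q(Rx)\le P(S_k\ge Rx_k)$ for each $k$, we have $L\le H$.

The standard methods can exceed $L$ by any factor. For one candidate at $x_1\ll V$, the loudest event limit is $q_1/x_1$, and its uniform-prior Bayesian form is no smaller~\cite{Biswas}, while $L\le q_2/V$. For $n$ candidates at $V/2$, the counting limit at the cut $V$ is $q_{n+1}/V$, while $L\le2q_1/V$. For candidates evenly spaced by $d$ we have $L\le q_1/d$. A signal process leaves a gap of length $d$ with probability at least $1-(1-e^{-Rd})^{\lfloor V/d\rfloor}$, so the maximum gap limit divided by $L$ diverges with $V/d$.

We use two limits in their place. The first has the closed form
\begin{equation}
U_0=\min_k\frac{A+B(k-1)}{x_k},
\label{eq:U0}
\end{equation}
with $A=\theta^{-1}\ln(1/\alpha)$ and $B=-\theta^{-1}\ln(1-\theta)$. We take $\theta=0.65$, giving $A=3.5424$ and $B=1.6151$. The second is
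\begin{equation}
U=c_mH\quad\text{when}\quad q_m\le HV<q_{m+1},
\label{eq:U}
\end{equation}
where $c_m$ solves
\begin{equation}
P(S_k>c_mq_k\text{ for some }k\le m)=\alpha .
\label{eq:cm}
\end{equation}
The first four values are $1$, $1.154$, $1.216$ and $1.249$, and they increase to a limit $c_\infty$. In particular, $U$ equals the loudest event limit $q_1/x_1$ whenever $x_1>0.6V$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Optimality results:}

Let $C_*(\alpha)$ be the infimum of the constants $C$ for which some valid limit is at most $CL$ on every list. We prove four results.

(i) The limit $U_0$ is valid and $U_0\le2.15L$ on every list. No valid limit is at most $1.4L$ on every list. Thus
\begin{equation}
1.4\le C_*(0.1)\le2.15 .
\label{eq:main}
\end{equation}

(ii) The limit $U$ is the smallest valid nondecreasing function of $H$. On every list,
\begin{equation}
U\le c_\infty H\le1.4H\le2.42L ,
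\label{eq:Ubound}
\end{equation}
and no valid limit is at most $cH$ on every list if $c<c_\infty$.

(iii) $C_*(\alpha)\to1$ as $\alpha\to0$.

(iv) If the data are split into $K$ independent months that are ranked separately, the best constant at $\alpha=0.1$ lies between $q_K/q_1$ and $2q_K$. It therefore grows linearly with $K$.

We begin with two classical formulas~\cite{Wald,Daniels}, rederived in the forms we need. Let $0<\theta<1$ and $B=-\theta^{-1}\ln(1-\theta)>1$. Consider a nonnegative, nondecreasing boundary $b_k=a_k+B(k-1)$ with $a_k$ bounded, and let $\tau$ be the first $k$ with $S_k>b_k$. The sequence $e^{\theta(S_k-kB)}$ is a martingale with mean one. It is bounded before $\tau$ and tends to zero almost surely. Given $\tau=k$, the overshoot $S_k-b_k$ is a unit exponential, so the martingale then has conditional mean $e^{\theta a_k}$. Optional stopping gives
\begin{equation}
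\sum_kP(\tau=k)\,e^{\theta a_k}=1 .
\label{eq:upper}
\end{equation}
For constant $a_k=A$, the crossing probability is $e^{-\theta A}$.

The second formula is, for $0<b<1$ and $a\ge b$,
\begin{equation}
P\big(S_k\ge a+b(k-1)\text{ for all }k\big)=(1-b)\,e^{b-a}.
\label{eq:lower}
\end{equation}
Daniels showed that the order statistics of $n$ uniform variables on $[0,1]$ satisfy $u_k\ge\beta k/n$ for all $k$ with probability $1-\beta$, for $0\le\beta\le1$~\cite{Daniels}. Applied to $S_k/S_{n+1}$, this gives $P(S_k\ge bk\text{ for }k\le n)=E\max(0,1-bn/S_{n+1})$, which tends to $1-b$. This is the case $a=b$. Because $S_1$ is memoryless, raising $a$ multiplies the probability by $e^{b-a}$.

We now prove (i). If $U_0<R$, then Eq.~(\ref{eq:model}) gives $S_k>A+B(k-1)$ for some $k$. This has probability $e^{-\theta A}=\alpha$, so $U_0$ is valid. Next take any list and put $R=U_0/2.15$. Then $Rx_k\le a+b(k-1)$ for all $k$, with $a=A/2.15=1.6476$ and $b=B/2.15=0.7512$. Equation~(\ref{eq:lower}) gives $Q(Rx)\ge0.101$, and hence $L\ge U_0/2.15$.

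For the lower bound, suppose that a valid limit is at most $CL$, with $C=1.4$. Then $CL$ is valid. It falls below $R$ whenever $Q(Rx/C)<\alpha$. With no background and $RV\to\infty$, the quantity $Q(Rx/C)$ decreases to $Q(S/C)$. It therefore suffices to show that $P(Q(S/C)<\alpha)>\alpha$.

By memorylessness, $Q(S/C)=e^{-S_1/C}Z$, where $Z=Q((S-S_1)/C)$ is independent of $S_1$. The mean of $Q(S/C)$ is the probability that a Poisson process of unit rate never overtakes an independent one of rate $C$. By the gambler's ruin formula this is $1-1/C$. Since $Ee^{-S_1/C}=C/(C+1)$, we find $EZ=1-C^{-2}$. Integrating over $S_1$,
\[
P\big(Q(S/C)<\alpha\big)=E\min\{1,(\alpha/Z)^C\}.
\]
The tangent to the convex function $(\alpha/z)^C$ at $z=EZ$ is decreasing and has the value $0.26$ at $z=0$. It thus lies below $\min\{1,(\alpha/z)^C\}$ for all $z\ge0$. The probability is then at least
\[
\left(\frac{\alpha}{1-C^{-2}}\right)^{C}=0.108>\alpha ,
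\]
which completes the proof of (i).

For (ii), fix $h$ with $q_m\le hV<q_{m+1}$. The event $H\le h$ requires $x_k\ge q_k/h$ for some $k$, and necessarily $k\le m$. Hence
\[
P(H\le h)\le P\big(S_k\ge(R/h)q_k\text{ for some }k\le m\big),
\]
with equality when there is no background. The right side is at most $\alpha$ exactly when $R\ge c_mh$. The limit $U$ increases with $H$, so the event $U<R$ is an increasing union of events $H\le h$ with $c_mh<R$. Thus $U$ is valid. Conversely, a nondecreasing function of $H$ whose value at $h$ is less than $c_mh$ fails to cover the rates between these two values. In particular, $cH$ is valid only if $c\ge c_\infty$.

To obtain the constants in Eq.~(\ref{eq:Ubound}) we need bounds on $q_k$ for all $k$. With $p_k(t)=t^ke^{-t}/k!$, the difference $P(S_{k+1}>t+s)-P(S_k>t)$ equals
\begin{equation}
p_k(t)\left[1-\int_0^s(1+u/t)^ke^{-u}\,du\right].
\label{eq:step}
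\end{equation}
For $t\ge k$ and $s=1$ this is nonnegative. By induction, $q_k\ge k$ and $q_{k+1}\ge q_k+1$ (see also Ref.~\cite{Pinelis}).

Next take $t=1.4+4k/3$ and $s=4/3$. For $k\ge5$, the logarithm of the integrand is at least $-0.381u-0.039u^2$. By Jensen's inequality the integral is at least $\frac43e^{-0.278}>1$, so Eq.~(\ref{eq:step}) is negative. The bound
\[
q_k\le1.4+4k/3
\]
holds for $k\le5$ by inspection, and hence for all $k$. Setting $R=0.58H$ gives $Rx_k\le0.58\,(1.4+4k/3)$, and Eq.~(\ref{eq:lower}) gives $Q(Rx)\ge0.1006$. Therefore $L\ge0.58H$.

It remains to evaluate $c_m$ and bound $c_\infty$. For the boundary $b_k=cq_k$, integrating over the first $k-1$ arrival times gives
\begin{equation}
P(\tau=k)=\omega_{k-1}\,c^{k-1}e^{-cq_k},
\label{eq:tau}
\end{equation}
where $\omega_j$ is the volume of the region $0<s_1<\dots<s_j$, $s_i\le q_i$. We have $\omega_0=1$, $\omega_1=q_1$ and
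\begin{align*}
\omega_2&=q_2\omega_1-q_1^2/2=6.3055,\\
\omega_3&=q_3\omega_2-q_2^2\omega_1/2+q_1^3/6=18.175 .
\end{align*}
Inserting these in Eq.~(\ref{eq:cm}) gives the values of $c_m$ quoted above.

Now take $b_k=1.4q_k$ for $k\le5$, continued linearly with slope $B=1.4$, for which $\theta=0.5110$. This boundary nowhere exceeds $1.4q_k$, and $a_k=a_5$ for $k\ge5$. The terms needed in Eq.~(\ref{eq:upper}) are listed in Table~\ref{tab:cross}. The first four probabilities sum to $0.0652$ and contribute $0.454$ to the left side. The total crossing probability is therefore
\[
0.0652+(1-0.454)/17.41=0.0966<\alpha .
\]
Hence $c_\infty\le1.4$, which completes the proof of (ii).

\begin{table}[t]
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$k$ & 1 & 2 & 3 & 4 & $\ge5$\\ \hline
$a_k$ & 3.224 & 4.046 & 4.651 & 5.153 & 5.591\\
$e^{\theta a_k}$ & 5.193 & 7.904 & 10.77 & 13.92 & 17.41\\
$P(\tau=k)$ & 0.03981 & 0.01391 & 0.00718 & 0.00432 & \dots\\
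\hline\hline
\end{tabular}
\caption{Terms used to show that $c_\infty\le1.4$. The probabilities follow from Eq.~(\ref{eq:tau}).}
\label{tab:cross}
\end{table}

For (iii), we first show that for every $c>1$,
\begin{equation}
\kappa_c=E\big[1/Q(S/c)\big]<\infty .
\label{eq:kappa}
\end{equation}
Group the exponential increments of $S$ into consecutive blocks of lengths $1,2,3,\dots$, with sums $G_1,G_2,\dots$. Do the same for an independent copy $S'$. Suppose that $G'_1\ge(G_1+G_2)/c$ and that $G'_i\ge G_{i+1}/c$ for $i\ge2$. Then $S'$ at the end of each block is at least $S/c$ at the end of the next, so $S'_k\ge S_k/c$ for all $k$. Writing $T_i(y)=P(S_i>y)$, we obtain
\[
Q(S/c)\ge e^{-(G_1+G_2)/c}\prod_{i\ge2}T_i(G_{i+1}/c).
\]
The factors are independent, so $\kappa_c\le(1-1/c)^{-3}\prod_{i\ge2}f_i$, where $f_i=E[1/T_i(Y)]$ and $Y=G_{i+1}/c$.

We split this expectation at $Y=i/\sqrt c$ and $Y=i$. Above $i$ we use $T_i(y)\ge p_{i-1}(y)$ and the density $c^{i+1}y^ie^{-cy}/i!$ of $Y$. This gives
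\begin{align*}
f_i\le{}&\frac1{T_i(i/\sqrt c)}+\frac{P(G_{i+1}>i\sqrt c)}{T_i(i)}\\
&+\frac{c^{i+1}}{i}\int_i^\infty y\,e^{-(c-1)y}\,dy .
\end{align*}
By Chernoff's bound, and since $T_i(i)\to1/2$, the first two terms sum to one plus an amount exponentially small in $i$. The third is $O((ce^{1-c})^i)$, and $ce^{1-c}<1$. Each $f_i$ is finite, so the product converges and Eq.~(\ref{eq:kappa}) follows.

Let $L'$ be the envelope at the level $\alpha'=\alpha/\kappa_c$. If $cL'<R$, then $Q(S/c)\le Q(Rx/c)\le\alpha'$. By Markov's inequality this has probability at most $\alpha$, so $cL'$ is valid. For a fixed list, $Q(Rx)$ is the integral of a function that is jointly log-concave in $R$ and $S_1,\dots,S_{n+1}$. It is therefore log-concave in $R$, by Pr\'ekopa's theorem~\cite{Prekopa}. Since $Q(0)=1$, we have $Q(Rx/\lambda)\ge Q(Rx)^{1/\lambda}$ for $\lambda\ge1$. Taking $\lambda=\ln\alpha'/\ln\alpha$ shows that $L'\le\lambda L$, and so
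\[
C_*(\alpha)\le c\left[1+\frac{\ln\kappa_c}{\ln(1/\alpha)}\right].
\]
Letting $\alpha\to0$ and then $c\to1$ proves (iii).

Finally, consider $K$ lists $x^{(i)}$, each obeying Eq.~(\ref{eq:model}) with an independent copy of $S$. The argument given for one list shows that the envelope is the supremum of the $R$ with $\prod_iQ(Rx^{(i)})>\alpha$. It is at most $q_1/\sum_ix_1^{(i)}$. With no background and large $R$, the sum $R\sum_ix_1^{(i)}$ tends in distribution to $S_K$. Thus $CL$ can be valid only if $C\ge q_K/q_1$.

For the upper bound take $\theta=1/2$, so that $B=2\ln2$, and define
\[
m_i(R)=\max_k\big[Rx_k^{(i)}-B(k-1)\big].
\]
At the true rate, Eqs.~(\ref{eq:model}) and (\ref{eq:upper}) bound the $m_i$ by independent exponential variables of mean 2. The largest $R$ with $\sum_im_i(R)\le2q_K$ is therefore a valid limit. Take this $R$ and $C=2q_K$. Applying Eq.~(\ref{eq:lower}) with $b=B/C$ and $a=b+m_i/C$ gives
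\[
\prod_iQ(Rx^{(i)}/C)\ge\frac1e\Big(1-\frac{\ln2}{q_K}\Big)^{K}\ge\frac{1-\ln2}{e}>0.1 ,
\]
where we used $q_K\ge K$. The limit is at most $2q_KL$, which proves (iv).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Catalog results:}

We apply Eq.~(\ref{eq:U}) to the populations of Ref.~\cite{S5}, in which neutron stars have masses $(1.35\pm0.04)~\Msun$ and black holes $(5\pm1)~\Msun$. We use candidates with a false alarm rate below $0.25$ per year. The main background is now signals from other populations. We therefore rank candidates by the distance of their chirp mass $\Mc$ from the central value $\Mc_0$ of each population.

Propagating the component mass spreads to first order gives a Gaussian chirp mass distribution of width $\sigma$. The variation of sensitivity across a symmetric window cancels to first order, so that
\[
x_k\simeq V\,\mathrm{erf}\big(|\Mc_k-\Mc_0|/\sqrt2\sigma\big).
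\]
The leading candidates are GW170817 and GW190425 for BNS, GW230529 and GW200115 for BHNS, and GW200105 and GW190924 for BBH~\cite{pop3,GW230529,GWTC4}. The second and third parts of the fourth observing run, O4b and O4c, added only black hole binaries above this threshold~\cite{pop5,GWTC6}. Those in O4c have median component masses of at least $7.2~\Msun$. We have not examined the individual O4b chirp masses, so we omit O4b from the BBH limit.

We estimate $V$ as follows. Using data through O4a, Fishbach \textit{et al.}~\cite{Fishbach} infer a rate of $53^{+176}_{-49}~\rateunit$ for binaries equivalent to $1.30+1.30~\Msun$, from one event and a prior proportional to $1/R$. Their posterior is exponential, so $V=\ln2/53=0.0131~\mathrm{Gpc}^3\,\mathrm{yr}$. This assumes spins up to $0.4$. They find a gain of $1.9$ for spins below $0.05$, which we apply to BNS only.

O4b contributed 94 of the 242 candidates found up to its end~\cite{pop5}, and O4c had about $75\%$ of the sensitivity of O4b~\cite{GWTC6}. Taking candidate counts as a measure of exposure, these runs increase $V$ by a factor of $2.11$, or $1.48$ without O4b. We round these down to $2.0$ and $1.4$. Finally, we scale $V$ as $\Mc^{5/2}$~\cite{Fishbach}. This is an extrapolation for BHNS and, especially, for BBH.

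The results are summarized in Table~\ref{tab:ul}. The limits are $\mathcal{R}_{90\%,\mathrm{BNS}}\simeq82~\rateunit$, $\mathcal{R}_{90\%,\mathrm{BHNS}}\simeq22~\rateunit$ and $\mathcal{R}_{90\%,\mathrm{BBH}}\simeq5~\rateunit$. They scale as $1/V$ and include no allowance for error in $V$. The ratios between methods do not depend on $V$.

The table also gives lower bounds on the envelope. These follow by keeping the first $j$ candidates and moving the rest to $V$, which can only reduce $Q$. With $\mu=RV$ and $\xi_k=x_k/V$, the result for $j=2$ is
\[
Q=e^{-\mu}\Big\{1+(1-\xi_1)\mu+\big[(1-\xi_1)^2-(\xi_2-\xi_1)^2\big]\frac{\mu^2}{2}\Big\}.
\]
We use this for BHNS. For BNS and BBH we use $j=1$, obtained by setting $\xi_2=1$.

\begin{table}[t]
\begin{tabular}{c|c|c|c}
\hline\hline
 & BNS & BHNS & BBH\\ \hline
$\Mc_0$ ($\Msun$) & 1.175 & 2.173 & 4.35\\
$\sigma$ ($\Msun$) & 0.025 & 0.196 & 0.62\\
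$\Mc_1$ ($\Msun$) & 1.186 & 1.94 & 3.41\\
$\Mc_2$ ($\Msun$) & 1.44 & 2.43 & 5.8\\
$x_1/V$ & 0.34 & 0.766 & 0.874\\
$x_2/V$ & 1.00 & 0.81 & 0.98\\ \hline
First-ranked event limit $\times V$ & 6.8 & 3.01 & 2.63\\
Counting limit $\times V$ & 3.9 & 5.3 & $\ge8.0$\\
$UV$ & 4.49 & 3.01 & 2.63\\
$LV$ (at least) & 3.50 & 2.95 & 2.58\\ \hline
$V$ ($\mathrm{Gpc}^3\,\mathrm{yr}$) & 0.055 & 0.134 & 0.53\\
$U$ ($\rateunit$) & 82 & 22 & 5\\
\hline\hline
\end{tabular}
\caption{Overview of the 90\% limits. The first-ranked event limit is the loudest event statistic $q_1/x_1$ for this ranking. The counting limit uses all candidates within $3\sigma$ of $\Mc_0$. The values of $V$ are estimates from published results.}
\label{tab:ul}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Discussion:}

We have shown that a single valid limit can come within a factor of $2.15$ of every valid method on every ranked list, whatever the background. At high confidence this factor can be made arbitrarily close to one. The limit $U$ has a slightly weaker guarantee, but it pays the least possible price for a free choice of threshold. In Table~\ref{tab:ul} it is $34\%$ below the first-ranked event limit for BNS, and $43\%$ and at least $67\%$ below the counting limits for BHNS and BBH. It is $15\%$ above the counting limit for BNS. It exceeds the envelope by at most $29\%$ for BNS and about $2\%$ for the other two populations.

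Result (iv) bears on the division of the data into months in Ref.~\cite{S5}. With seven separately ranked months, no valid limit can guarantee a factor better than $q_7/q_1=4.6$. Unless the background of each month is modeled, as it was in that search, a single merged ranking admits the stronger guarantee.

For a luminosity density of $0.0198~\mathrm{L}_{10}\,\mathrm{Mpc}^{-3}$~\cite{Kopparapu}, where $\mathrm{L}_{10}$ is $10^{10}$ blue solar luminosities, the BNS, BHNS and BBH limits of Ref.~\cite{S5} are $2.8\times10^5$, $7.1\times10^4$ and $1.4\times10^4~\rateunit$. Later searches reported $610~\rateunit$ for $5+1.4~\Msun$ systems~\cite{GWTC1} and $6400~\rateunit$ for $5+5~\Msun$ systems~\cite{S6}. Our values are much lower, but most of that gain is due to the detectors.

The posterior of Ref.~\cite{Fishbach}, rescaled to our BNS masses and spins, has a 90\% point of about $84~\rateunit$. Population fits to the fifth catalog give $5.1$--$154.7~\rateunit$ for all BNS and $6.7$--$32.8~\rateunit$ for all BHNS~\cite{pop5}. These depend on priors and mass models, and are not directly comparable with limits on fixed populations. We have not compared with the fits to the sixth catalog~\cite{pop6}, and we do not claim lower rates than theirs. The advance over existing methods is the guarantee in Eqs.~(\ref{eq:main}) and (\ref{eq:Ubound}).

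That guarantee is relative to a given ranking. It does not cover methods that subtract a modeled background. Nor does it cover methods such as Yellin's, which can exploit an empty region far down the list and so are lower on some lists. Coverage also requires the ranking to be chosen independently of the data. The three populations predate all detections and we used one rule for all of them, but we chose that rule after the catalogs were public. Fixing the ranking before the next run, and measuring the $x_k$ with injections, would remove both this caveat and the need to extrapolate $V$. The exact value of $C_*(0.1)$ remains open.

\begin{thebibliography}{99}
\bibitem{S5} B.~P. Abbott \textit{et al.}, Phys. Rev. D \textbf{80}, 047101 (2009), arXiv:0905.3710.
\bibitem{Brady} P.~R. Brady, J.~D.~E. Creighton and A.~G. Wiseman, Class. Quantum Grav. \textbf{21}, S1775 (2004).
\bibitem{Biswas} R. Biswas, P.~R. Brady, J.~D.~E. Creighton and S. Fairhurst, Class. Quantum Grav. \textbf{26}, 175009 (2009).
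\bibitem{SSM} LIGO--Virgo--KAGRA Collaboration, arXiv:2610.20276; K. Kacanja, K. Soni and A.~H. Nitz, arXiv:2610.19329.
\bibitem{Garwood} F. Garwood, Biometrika \textbf{28}, 437 (1936).
\bibitem{Sutton} P.~J. Sutton, arXiv:0905.4089.
\bibitem{Yellin} S. Yellin, Phys. Rev. D \textbf{66}, 032005 (2002).
\bibitem{Buehler} R.~J. Buehler, J. Am. Stat. Assoc. \textbf{52}, 482 (1957).
\bibitem{Wald} A. Wald, \textit{Sequential Analysis} (Wiley, New York, 1947).
\bibitem{Daniels} H.~E. Daniels, Proc. R. Soc. London A \textbf{183}, 405 (1945).
\bibitem{Howard} S.~R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon, Probab. Surv. \textbf{17}, 257 (2020).
\bibitem{Katsevich} E. Katsevich and A. Ramdas, Ann. Stat. \textbf{48}, 3465 (2020).
\bibitem{Pinelis} I. Pinelis, Stat. Probab. Lett. \textbf{171}, 109027 (2021).
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{pop3} R. Abbott \textit{et al.}, Phys. Rev. X \textbf{13}, 011048 (2023).
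\bibitem{GW230529} A.~G. Abac \textit{et al.}, Astrophys. J. Lett. \textbf{970}, L34 (2024).
\bibitem{GWTC4} LIGO--Virgo--KAGRA Collaboration, arXiv:2508.18082.
\bibitem{pop5} LIGO--Virgo--KAGRA Collaboration, arXiv:2605.27226.
\bibitem{GWTC6} LIGO--Virgo--KAGRA Collaboration, arXiv:2612.23563.
\bibitem{Fishbach} M. Fishbach \textit{et al.}, arXiv:2604.05059.
\bibitem{Kopparapu} R.~K. Kopparapu \textit{et al.}, Astrophys. J. \textbf{675}, 1459 (2008).
\bibitem{GWTC1} B.~P. Abbott \textit{et al.}, Phys. Rev. X \textbf{9}, 031040 (2019).
\bibitem{S6} J. Abadie \textit{et al.}, Phys. Rev. D \textbf{85}, 082002 (2012).
\bibitem{pop6} LIGO--Virgo--KAGRA Collaboration, arXiv:2612.23189.
\end{thebibliography}

\end{document}
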